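\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\rd{\bR^d}
\def\cT{\mathcal{T}}
\def\la{\langle}
\def\ra{\rangle}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Hermite expansions in mixed modulation spaces]{Convergence and summability of Hermite expansions in mixed modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, the modulation spaces $M^{p,q}(\rd)$ in which Hermite series converge. The answer was known for $p=q$. On the line, and for rectangular sums in $\rd$, convergence holds exactly when $1<p<\infty$ and $\frac{2p}{p+1}<q<2p$. For spherical sums in dimension $d\geq2$ it holds exactly when $1<p=q<\infty$.

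We also find the exact range of Bochner--Riesz summability, endpoints included, for all $1\leq p,q\leq\infty$ if $d\leq 2$, and away from the diagonal if $d\geq3$. The proofs localize functions of the Hermite operator in phase space and reduce the problem to maximal estimates along the classical trajectories.
\end{abstract}
\maketitle

\section{Introduction and discussion of the results}
The mean convergence of Hermite series is a classical subject. Askey and Wainger \cite{AW} showed that it holds in $L^p(\bR)$ precisely for $4/3<p<4$. In higher dimension the spherical sums converge in $L^p$ only for $p=2$ \cite{Fef,KST}. The Hermite operator $H=-\Delta+|x|^2$ treats position and frequency alike, so it is natural to ask the same question for norms which measure a function in phase space.

Let $\Phi_\alpha$, $\alpha\in\bN^d$, be the normalised Hermite functions, and write
\[
H=\sum_{k=0}^\infty(2k+d)P_k,\qquad P_kf=\sum_{|\alpha|=k}\la f,\Phi_\alpha\ra\Phi_\alpha .
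\]
The spherical and the rectangular partial sums are
\[
S_Nf=\sum_{k\leq N}P_kf,\qquad S_{N_1,\dots,N_d}f=\sum_{\alpha_1\leq N_1,\dots,\alpha_d\leq N_d}\la f,\Phi_\alpha\ra\Phi_\alpha .
\]
For $1\leq p,q\leq\infty$ and a Schwartz window $g\neq0$, the modulation space $M^{p,q}(\rd)$ consists of the temperate distributions whose short-time Fourier transform
\[
V_gf(x,\xi)=\int_{\rd}e^{-i\xi\cdot y}f(y)\overline{g(y-x)}\,dy
\]
has finite norm $\|V_gf\|_{L^{p,q}}=\big\|\|V_gf(x,\xi)\|_{L^p_x}\big\|_{L^q_\xi}$; see \cite{Gro}.

On the diagonal $p=q$ the partial sums are uniformly bounded if and only if $1<p<\infty$. In the language of Fock spaces this goes back to Garling and Wojtaszczyk \cite{GW} and Lusky \cite{Lus}. A treatment in modulation spaces, including higher dimensions, was recently given by Jaming and Speckbacher \cite{JS}. The diagonal case rests on the invariance of the norm under the flow $e^{itH}$. This invariance is lost when $p\neq q$, and as far as we know the problem has remained open in that case. Our main result solves it.

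\begin{theorem}\label{main}
Let $1\leq p,q\leq\infty$.
\begin{itemize}
\item[(a)] For $d\geq1$, the rectangular sums are uniformly bounded on $M^{p,q}(\rd)$ if and only if
\begin{equation}\label{range}
1<p<\infty\qquad\text{and}\qquad \frac{2p}{p+1}<q<2p .
\end{equation}
\item[(b)] For $d\geq2$, the spherical sums are uniformly bounded on $M^{p,q}(\rd)$ if and only if $1<p=q<\infty$.
\end{itemize}
\end{theorem}

For $p,q<\infty$ finite Hermite sums are dense, so here and below uniform boundedness is equivalent to norm convergence for every $f$. In particular, $\Phi_0,\Phi_1,\dots$ is a Schauder basis of $M^{p,q}(\bR)$ exactly in the range \eqref{range}. Since the Fourier transform commutes with our operators, all the results hold for the Wiener amalgam spaces $\mathcal{F}M^{p,q}$ as well.

Let us describe the mechanism. We start from the idea used by Bhimani, Manna, Nicola, Thangavelu and Trapasso \cite{BMNTT} for the semigroup $e^{-tH^\beta}$: a function of $H$ damps $V_gf$ by the corresponding function of $|x|^2+|\xi|^2$, so that mixed norms can be estimated on a classical model. We show that this persists for spectral windows of width $\sqrt N$ around the level $N$, which confine $V_gf$ to a spherical shell of unit thickness. Inside the shell a sharper multiplier acts along the circles of the classical flow, as in the formula for $P_k$ in \cite[Rem.\ 3.1]{BMNTT}. The outer norm sees only the projections of these circles on the $\xi$-space, which are ellipses. Their turning points produce the restriction \eqref{range}. For $d\geq2$ they can also pile up like the tubes of a Besicovitch set, and this gives (b).

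When the partial sums diverge one turns to the Bochner--Riesz means
\[
S^\delta_N=\sum_{k}\Big(1-\frac kN\Big)_+^\delta P_k,\qquad \delta>0,\quad N\in(0,\infty).
\]
Up to a factor tending to $1$, this is $(1-H/\lambda)^\delta_+$ with $\lambda=2N+d$. Set
\[
\nu=\Big|\frac1p-\frac1q\Big|,\qquad
\mu=\begin{cases}1-1/p& q\leq p,\\ 1/p& q>p,\end{cases}
\]
and
\[
\delta_d(p,q)=\max\Big\{0,\ \frac{d\nu-\mu}{2},\ \frac{(d+1)\nu-\mu}{4}\Big\}.
\]

\begin{theorem}\label{BR}
Let $1\leq p,q\leq\infty$ and $\delta>0$.
\begin{itemize}
\item[(a)] If the $S^\delta_N$ are uniformly bounded on $M^{p,q}(\rd)$, then $\delta\geq\delta_d(p,q)$.
\item[(b)] The converse holds for all $p,q$ if $d\leq2$. If $d\geq3$ it holds for $p=q$ and for $(d+1)\nu>2\mu$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) For $d\leq2$ the two theorems decide every triple $(p,q,\delta)$ with $\delta\geq0$.

(ii) In the range of (b) a positive critical index is attained, in contrast with the Euclidean means on $L^p$.

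(iii) By interpolation between the four corners $p,q\in\{1,\infty\}$, the means are uniformly bounded on every $M^{p,q}(\rd)$ if and only if $\delta\geq\max\{\frac14,\frac{d-1}2\}$. The corresponding critical index for the Lebesgue spaces is $\max\{\frac16,\frac{d-1}{2}\}$ \cite{Tha}.
\end{remark}

For $d\geq3$ and $0<(d+1)\nu\leq2\mu$ we do not determine the range of summability. That region contains a problem of Kakeya type (Remark \ref{converse}), and we have only a conditional result there. Let $\mathcal K_LF(y)$ be the supremum of the averages of $|F|$ over the tubes of radius $1$ and length $L\geq1$ containing $y\in\bR^n$. The Nikodym maximal conjecture in $\bR^n$ states that $\|\mathcal K_L\|_{L^n\to L^n}\leq C_\varepsilon L^\varepsilon$ for all $\varepsilon>0$. It is equivalent to the Kakeya maximal conjecture \cite{Tao}.

\begin{theorem}\label{cond}
Assume the Nikodym maximal conjecture in $\bR^{d+1}$. Then the $S^\delta_N$ are uniformly bounded on $M^{p,q}(\rd)$ for every $\delta>0$ if and only if $(d+1)\nu\leq\mu$.
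\end{theorem}

For summability in $L^p$ we refer to \cite{LR,Tha} and the references therein. Sufficient conditions for Hermite multipliers on modulation spaces were given in \cite{BBT}. Besides \cite{BMNTT}, we borrow Fefferman's use of Besicovitch sets \cite{Fef}, C\'ordoba's $L^2$ argument \cite{Cor}, and the two-point counting behind the estimates of Drury \cite{Dru} and Bourgain \cite{Bou}. The last two have to be made uniform up to the turning points, which determine the answer for $d\leq2$.

Section 2 contains the phase-space estimates. Theorem \ref{main} is proved in Section 3, and Theorems \ref{BR} and \ref{cond} in Section 4.

\section{Preliminary results}
Throughout, $N\geq1$, $R=\sqrt N$ and $\la z\ra=(1+|z|^2)^{1/2}$. Implicit constants depend only on $d$, on the exponents and on fixed cutoff functions. We put $\Lambda=(H-d)/2$, so that $m(\Lambda)=\sum_km(k)P_k$.

Write $z=x+i\xi\in\bC^d$ and define
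\[
\varphi_w=e^{-|w|^2/2}\sum_\alpha\frac{\bar w^\alpha}{\sqrt{\alpha!}}\Phi_\alpha,\qquad Uf(z)=\la f,\varphi_z\ra .
\]
Then $|Uf(z)|=|V_{\Phi_0}f(\sqrt2x,-\sqrt2\xi)|$, and we use $\|Uf\|_{L^{p,q}}$ as the norm of $M^{p,q}$. The adjoint $U^*:L^{p,q}\to M^{p,q}$ is bounded and $U^*U=\pi^dI$ \cite[Sec.\ 3.4 and 11.3]{Gro}. Hence, for finitely supported $m$, the norm of $m(\Lambda)$ on $M^{p,q}$ is comparable to the norm on $L^{p,q}$ of $K_m=Um(\Lambda)U^*$. If $z\cdot\bar w=se^{i\theta}$ with $s\geq0$, the kernel of this operator is
\begin{equation}\label{kernel}
\begin{split}
K_m(z,w)=Um(\Lambda)\varphi_w(z)&=e^{-(|z|^2+|w|^2)/2}\sum_km(k)\frac{(z\cdot\bar w)^k}{k!}\\
&=e^{-|z-e^{i\theta}w|^2/2}\sum_km(k)\,\omega_k(s)e^{ik\theta},
\end{split}
\end{equation}
where $\omega_k(s)=e^{-s}s^k/k!$. For $m\equiv1$ we obtain the kernel $K$ of $UU^*$, with $|K(z,w)|=e^{-|z-w|^2/2}$.

For real $m$ the kernel is Hermitian. Thus all our questions are invariant under $(p,q)\mapsto(p',q')$. So are $\delta_d(p,q)$ and the range \eqref{range}, whose second condition reads $q<2p$, $q'<2p'$.

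The next lemma is the counterpart, for narrow spectral windows, of the weighted estimate for $e^{-tH^\beta}$ in \cite[Sec.\ 3]{BMNTT}.

\begin{lemma}\label{damping}
Let $\phi\in C_c^\infty(\bR)$, $W\geq R$ and $m(k)=\phi((k-N)/W)$. Let $J\subset[0,3R]$ be an interval containing $\sqrt k$ for all $k\in\bN$ with $m(k)\neq0$. Then
\[
|K_m(z,w)|\lesssim e^{-\dist(|z|,J)}\,\Theta(z-w),\qquad \Theta(z):=\la z\ra^{-2d-1}.
\]
\end{lemma}
\begin{proof}
Let $b=\dist(|z|,J)$ and $M=4d+2$. Write $m(k)=\int\hat m(t)e^{ikt}dt$, where $|\hat m(t)|\lesssim W\la Wt\ra^{-M-2}$. Then $K_m(z,w)=\int\hat m(t)K(e^{it}z,w)\,dt$. Since $|K(e^{it}z,w)|\lesssim\la z-w\ra^{-M}\la tz\ra^M$, we obtain
\[
|K_m(z,w)|\lesssim\la z-w\ra^{-M}\la z/W\ra^M\lesssim\la z-w\ra^{-M}\la b\ra^M .
\]
On the other hand, the Cauchy--Schwarz inequality in \eqref{kernel} gives
\[
|K_m(z,w)|^2\lesssim\sum_{\sqrt k\in J}\omega_k(|z|^2)\leq e^{-b^2}.
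\]
The last step is Chernoff's bound. Indeed, if $b>0$, $\varrho$ is the endpoint of $J$ nearest to $|z|$ and $c=\varrho/|z|$, then the sum is at most $c^{-\varrho^2}e^{|z|^2(c-1)}$, and $\log c\geq1-1/c$. The geometric mean of the two bounds for $|K_m|$ proves the lemma.
\end{proof}

Fix $\beta\in C_c^\infty((\frac12,2))$ with $\sum_{W\in2^{\bZ}}\beta(s/W)=1$ for $s>0$. For $\delta\geq0$ set
\[
m_W(k)=\Big(\frac WN\Big)^\delta\phi_\delta\Big(\frac{k-N}W\Big),\qquad\phi_\delta(s)=|s|^\delta\beta(-s).
\]
Then $\sum_Wm_W(k)=(1-k/N)^\delta$ for $0\leq k<N$, and only $W<2N$ contribute.

\begin{lemma}\label{far}
The operators $\sum_{W\geq R}m_W(\Lambda)$ are bounded on every $M^{p,q}$, uniformly in $N$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{damping} with $J_W=[0,R]\cap[R-\frac{2W}R,R-\frac W{4R}]$. As $\sum_{W\geq R}e^{-\dist(|z|,J_W)}\lesssim1$, the kernel of the sum is $O(\Theta(z-w))$.
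\end{proof}

We now pass to the classical model. A \emph{cube} is a set $n+[0,1)^d$ with $n\in\bZ^d$. On the sphere $\Sigma_\varrho=\{|z|=\varrho\}$, with surface measure $\sigma_\varrho$, consider the norm
\[
\|h\|_{X^{p,q}_\varrho}=\Big\|\big(\|h\,1_{\{\Im z\in Q\}}\|_{L^p(\sigma_\varrho)}\big)_{Q}\Big\|_{\ell^q},
\]
where $Q$ runs over the cubes. These are mixed-norm spaces, so the usual duality and the Riesz--Thorin theorem apply \cite{BP}. For a bounded sequence $m$ on $\bZ$, let $T_m$ be the Fourier multiplier with symbol $m$ acting on each circle $t\mapsto e^{it}z$.

\begin{proposition}\label{transfer}
Let $G(k)=\phi((k-N)/W)$, where $\phi\in C_c^\infty((-4,4))$ and $R\leq W\leq2R$. Then
\[
\|(mG)(\Lambda)\|_{M^{p,q}\to M^{p,q}}\lesssim\int_0^\infty e^{-|\varrho-R|}\,\|T_m\|_{X^{p,q}_\varrho\to X^{p,q}_\varrho}\,d\varrho .
\]
\end{proposition}
\begin{proof}
The function $\Theta*|F|$ has comparable values on each unit ball of $\bC^d$, and such a ball has $\sigma_\varrho$-measure $O(1)$. This gives the first of the following bounds, and duality gives the second:
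\[
\|\Theta*|F|\|_{X^{p,q}_\varrho}\lesssim\|F\|_{L^{p,q}},\qquad\|\Theta*(|h|\sigma_\varrho)\|_{L^{p,q}}\lesssim\|h\|_{X^{p,q}_\varrho}.
\]
Let $F_1=K_GF$ and $F_2=K_{mG}F$. Since $|\sqrt k-R|\leq8$ on the support of $G$, Lemma \ref{damping} yields $\|F_1\|_{X_\varrho^{p,q}}\lesssim e^{-|\varrho-R|}\|F\|_{L^{p,q}}$. By \eqref{kernel} we have $F_2=T_mF_1$. Moreover $F_2=\pi^{-d}KF_2$, so in polar coordinates
\[
|F_2|\lesssim\int_0^\infty\Theta*(|T_mF_1|\sigma_\varrho)\,d\varrho .
\]
Minkowski's inequality concludes the proof.
\end{proof}

For the lower bounds we use coherent states and their superpositions along an arc,
\[
\psi_{w,\tau}=R\int_0^\tau e^{iNt}\varphi_{e^{it}w}\,dt,\qquad|U\psi_{w,\tau}(z)|\leq R\int_0^\tau e^{-|z-e^{it}w|^2/2}\,dt .
\]

\begin{lemma}\label{lower}
There is $C_0>0$ with the following property. Let $N$ be a large integer, $|w|=R$ and $|z-e^{it}w|\leq d+1$. Then:
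\begin{itemize}
\item[(i)] $|UP_N\varphi_w(z)|\gtrsim1/R$ and $|UP_N\psi_{w,\tau}(z)|\gtrsim\tau$;
\item[(ii)] $|US_N\varphi_w(z)|\gtrsim1/(Rt)$ if $C_0/R\leq t\leq1$;
\item[(iii)] $|US_N\psi_{w,\tau}(z)|\gtrsim1$ if $C_0/R\leq\tau\leq1/3$ and $2\tau\leq t\leq3\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
In \eqref{kernel} we have $s=N+O(R)$ and $\theta=t+O(1/R)$. The Gaussian factor is therefore comparable to $1$, and $\omega_N(s)\asymp1/R$ by Stirling's formula. Since $P_N\psi_{w,\tau}=R\tau P_N\varphi_w$, this gives (i).

With $\omega_k=0$ for $k<0$, one has $\omega_k-2\omega_{k-1}+\omega_{k-2}=\omega_k((k-s)^2-k)/s^2$. This sequence has $\ell^1$ norm at most $2/s$. Two summations by parts give
\begin{equation}\label{asym}
\sum_{k\leq N}\omega_k(s)e^{ik\vartheta}=\frac{\omega_N(s)e^{iN\vartheta}}{1-e^{-i\vartheta}}+O\big((R\vartheta)^{-2}\big),\qquad0<\vartheta\leq\pi,
\end{equation}
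and (ii) follows. For (iii) we use \eqref{asym} with $\vartheta=\theta-t'\in[\tau/2,4\tau]$, $0\leq t'\leq\tau$. Up to the Gaussian factor, $US_N\psi_{w,\tau}(z)$ equals
\[
R\,\omega_N(s)e^{iN\theta}\int_0^\tau\frac{dt'}{1-e^{-i(\theta-t')}}+O\Big(\frac1{R\tau}\Big).
\]
The imaginary part of the integrand is $-\frac12\cot\frac{\theta-t'}2$, so the integral has modulus $\gtrsim1$.
\end{proof}

Finally, for a linear operator $T$ and finitely many $f_j$ we have
\begin{equation}\label{signs}
\big\|\max_j|UTf_j|\big\|_{L^{p,q}}\leq\|T\|_{M^{p,q}\to M^{p,q}}\Big\|\sum_j|Uf_j|\Big\|_{L^{p,q}} .
\end{equation}
To see this, apply $T$ to $\sum_j\pm f_j$ and average over the signs, noting that the average of $|\sum_j\pm c_j|$ is at least $\max_j|c_j|$.

\section{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{main}]
We first treat the cases which do not depend on the dimension.

\medskip
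\noindent{\bf The cases $p=q$ and $p\in\{1,\infty\}$.}
Let $m$ be the indicator of $\{k\in\bZ:k\leq N\}$. Then $US_Nf=T_mUf$, and $T_m$ is a Riesz projection conjugated by a unimodular factor. For $1<p=q<\infty$, M.~Riesz's theorem on each circle shows that the $S_N$ are uniformly bounded.

Let now $p=1$ and $w=iRe$, where $e=(1,0,\dots,0)$. For $C_0\leq s\leq\sqrt R$ the point $e^{is/R}w$ is within $1/2$ of $-se+iRe$. By Lemma \ref{lower}(ii),
\[
\|US_N\varphi_w(x+i\xi)\|_{L^1_x}\gtrsim\log R\qquad\text{for }|\xi-Re|\leq1/2 .
\]
Since $\|\varphi_w\|_{M^{1,q}}\asymp1$, the $S_N$ are not uniformly bounded on any $M^{1,q}$. By duality the same is true for $p=\infty$. From now on $1<p<\infty$.

\medskip
\noindent{\bf Necessity in (a).}
Taking tensor products with Gaussians, we may assume $d=1$. If the $S_N$ are uniformly bounded, so are the $P_N$. The operator $UP_NU^*$ has rank one, and its norm is $\|F\|_{L^{p,q}}\|F\|_{L^{p',q'}}$ with $F(z)=\omega_N(|z|^2)^{1/2}$.

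On the annulus $R\leq|z|\leq R+1$ we have $F\gtrsim R^{-1/2}$. For $1/R\leq s\leq1$, the section of this annulus at height $\xi=R(1-s)$ has length comparable to $s^{-1/2}$. Therefore
\[
\|P_N\|_{M^{p,q}\to M^{p,q}}\gtrsim\|s^{-1/(2p)}\|_{L^q(1/R,1)}\,\|s^{-1/(2p')}\|_{L^{q'}(1/R,1)} .
\]
This is bounded only if $q<2p$ and $q'<2p'$.

\medskip
\noindent{\bf Sufficiency in (a).}
By duality we may assume $p\leq q<2p$, so that $r=(q/p)'\in(2,\infty]$. Let first $d=1$. On $\bN$ we can write $m=\sum_{W\geq R}m_W+mG$, where $\delta=0$ and $G$ is as in Proposition \ref{transfer}. By that proposition and Lemma \ref{far}, it suffices to bound $T_m$ on $X^{p,q}_\varrho$, uniformly in $N$ and $\varrho$.

We identify a sequence $a\geq0$ on $\bZ$ with a step function on $\bR$, and put $\xi(t)=\varrho\sin t$. Let $I$ be an interval of length at most $2\pi$, and let $b=\max_I|\xi'|$. If $s>2$, the average of $|\xi'|^{-1/(s-1)}$ over $I$ is $O(b^{-1/(s-1)})$, because the zeros of the cosine are simple. Since $|\xi(I)|\leq b|I|$, H\"older's inequality gives
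\begin{equation}\label{HL}
\frac1{|I|}\int_Ia(\xi(t))\,dt\lesssim\Big(\frac1{b|I|}\int_Ia(\xi(t))^s|\xi'(t)|\,dt\Big)^{1/s}\lesssim\Big(\frac1{|\xi(I)|}\int_{\xi(I)}a^s\Big)^{1/s}.
\end{equation}

We combine this with the inequality of C\'ordoba and Fefferman \cite{CF}, in its periodic form. For $1<p<\infty$, $s_1>1$ and every weight $\rho$ on the circle, it gives
\[
\int|T_mh|^p\rho\lesssim\int|h|^p(\mathcal M\rho^{s_1})^{1/s_1},
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Choose $s>2$ and $s_1>1$ with $s_2=ss_1<r$, and let $M$ be the discrete maximal operator on $\bZ$. Applying \eqref{HL} to $a^{s_1}$, we obtain
\begin{equation}\label{weighted}
\int_{\Sigma_\varrho}|T_mh|^p\,a(\Im z)\,d\sigma_\varrho\lesssim\int_{\Sigma_\varrho}|h|^p\,(Ma^{s_2})^{1/s_2}(\Im z)\,d\sigma_\varrho .
\end{equation}
The right side is $O(\|h\|_{X^{p,q}_\varrho}^p\|a\|_{\ell^r})$. The supremum of the left side over $\|a\|_{\ell^r}\leq1$ is $\|T_mh\|^p_{X_\varrho^{p,q}}$. This settles $d=1$.

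For $d\geq2$ the kernel of $US_{N_1,\dots,N_d}U^*$ is a product of one-dimensional kernels, so we may consider one factor, say the first. After freezing $\xi_2,\dots,\xi_d$, we need the one-dimensional bound for functions with values in $E=L^p(\bR^{d-1})$. The proofs of Lemma \ref{far} and Proposition \ref{transfer} apply to $E$-valued functions, since they use only identities and pointwise bounds for kernels. The inequality \eqref{weighted} extends to them by Fubini's theorem. This proves (a).

\medskip
\noindent{\bf Necessity in (b).}
Let $d\geq2$ and, by duality, $p<q$. We use the planar Besicovitch construction \cite[Ch.\ X, Sec.\ 1]{Ste}, dilated and multiplied by $[0,1]^{d-2}$. For every $\varepsilon>0$ it provides $L\geq1/\varepsilon$ and finitely many disjoint boxes $B_j$ of size $1\times\dots\times1\times L$ with the following properties. Their axes $\{\eta_j+se_j:0\leq s\leq L\}$ have distinct unit directions $e_j$, and the translates $\tilde B_j=B_j+2Le_j$ satisfy
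\[
\Big|\bigcup_j\tilde B_j\Big|\leq\varepsilon V,\qquad V=\sum_j|B_j| .
\]
Fix such a family with $\varepsilon<1/C_0$, and let $w_j=(R^2-|\eta_j|^2)^{1/2}e_j+i\eta_j$. As $N\to\infty$,
\begin{equation}\label{straight}
e^{is/R}w_j=Re_j+i(\eta_j+se_j)+O\big((L+|\eta_j|)^2/R\big),\qquad0\leq s\leq3L .
\end{equation}
Take $f_j=\psi_{w_j,L/R}$. For large $N$,
\[
|Uf_j(x+i\xi)|\lesssim e^{-|x-Re_j|^2/4}\,\big(1_{B_j}*e^{-|\cdot|^2/4}\big)(\xi).
\]
As the $B_j$ are disjoint, Minkowski's inequality gives $\|\sum_j|Uf_j|\|_{L^{p,q}}\lesssim V^{1/q}$.

By Lemma \ref{lower}(iii), $|US_Nf_j|\gtrsim1$ on $\{|x-Re_j|\leq1\}\times\tilde B_j$. These sets are disjoint for large $N$. By H\"older's inequality,
\[
\big\|\max_j|US_Nf_j|\big\|_{L^{p,q}}\gtrsim\Big\|\sum_j1_{\tilde B_j}\Big\|_{L^{q/p}}^{1/p}\geq V^{1/p}(\varepsilon V)^{1/q-1/p}.
\]
Now \eqref{signs} shows that $\|S_N\|\gtrsim\varepsilon^{1/q-1/p}$ for all large $N$. Since $\varepsilon$ is arbitrarily small, $\|S_N\|\to\infty$.
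\end{proof}

\section{Bochner--Riesz means for $H$}
The multipliers $T_{m_W}$ are dominated by the averages
\[
A_\tau h(z)=\frac1{2\tau}\int_{-\tau}^\tau h(e^{it}z)\,dt .
\]
These are symmetric contractions on $X^{p,p}_\varrho=L^p(\sigma_\varrho)$. On $X_\varrho^{\infty,r}$ they are controlled by a Nikodym maximal function along ellipses, which we now estimate.

\begin{proposition}\label{nik}
Let $1\leq r<d+1$ if $d\leq2$, and $1\leq r<\frac{d+1}2$ if $d\geq3$. Then, for all $\varrho,\tau>0$,
\[
\|A_\tau\|_{X^{\infty,r}_\varrho\to X^{\infty,r}_\varrho}\lesssim(1+\varrho\tau)^{\kappa},\qquad\kappa=\max\Big\{\frac dr-1,\ \frac{d+1}{2r}-\frac12\Big\}>0 .
\]
\end{proposition}

\begin{proof}
We may assume $\tau\leq\pi$, since $|A_\tau h|\leq2A_\pi|h|$ otherwise. An \emph{orbit} is a curve $\gamma(t)=\Im(e^{it}z)$ with $z\in\Sigma_\varrho$. It satisfies
\begin{equation}\label{orbit}
\gamma(t+s)=\gamma(t)\cos s+\gamma'(t)\sin s,\qquad|\gamma|^2+|\gamma'|^2=\varrho^2,\qquad|\gamma''|\leq\varrho .
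\end{equation}
For each cube $Q$ meeting $\{|\xi|\leq\varrho\}$ choose an orbit with $\gamma_Q(0)\in Q$. We identify sequences indexed by cubes with step functions. It suffices to bound, uniformly in these choices, the $\ell^r$ operator norm $\|\cT\|_r$ of
\[
\cT a(Q)=\frac1{2\tau}\int_{-\tau}^\tau a(\gamma_Q(t))\,dt .
\]

We use two elementary facts. After a shift of time an orbit has the form $\eta_1\cos t+\eta_2\sin t$, with $\eta_1\perp\eta_2$ and $|\eta_1|\geq\varrho/\sqrt2$. Its speed is then at least $|\eta_1||\sin t|$. Hence:
\begin{itemize}
\item[(F1)] The set of $t\in[-\pi,\pi]$ with $|\gamma'(t)|\leq2v$ is covered by $O(1)$ intervals of length $v/\varrho$.
\end{itemize}
Next let $u\geq1$ and $|y|\leq\varrho$. Suppose that $|\gamma_Q(t)-y|\lesssim u$ and $|\gamma_Q'(t)|\lesssim u/\tau$ for some $|t|\leq\tau$. By \eqref{orbit}, $\gamma_Q(0)=y\cos t+O(u)$, and $y\cos t$ ranges over a segment of length at most $\varrho\tau^2$. Hence:
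\begin{itemize}
\item[(F2)] The number of such $Q$ is $O(B(u))$, where $B(u)=(u+\varrho\tau^2)u^{d-1}$.
\end{itemize}

Put $Y=\max\{1,\tau\sqrt\varrho\}$, so that $Y^2\lesssim1+\varrho\tau$. Split $\cT=\cT_0+\sum_v\cT_v$ according to the speed. In $\cT_0$ we integrate over the times with $|\gamma_Q'|<8Y/\tau$. In $\cT_v$ we integrate over those with $v\leq|\gamma_Q'|<2v$, where $v=2^{j+3}Y/\tau\leq\varrho$, $j\in\bN$.

\medskip
\noindent{\bf Step 1: the turning points.}
By (F1) and the trivial bound, $\|\cT_0\|_\infty\lesssim1/Y$. By (F2) with $u=Y$, each column of $\cT_0$ has $O(Y^{d+1})$ nonzero entries, so $\|\cT_0\|_1\lesssim Y^d$. Thus $\|\cT_0\|_r\lesssim Y^{(d+1)/r-1}\leq Y^{2\kappa}$.

\medskip
\noindent{\bf Step 2: almost straight arcs.}
Fix $v$ and set
\[
\ell=\tfrac18\min\{v/\varrho,\tau\},\qquad L=v\ell\geq1,\qquad u=v\tau,\qquad B=B(u).
\]
By (F1), the times occurring in $\cT_va(Q)$ are covered by $O(1)$ subintervals of $[-\tau,\tau]$ of length $\ell$, each containing such a time. So $\cT_v$ is dominated by $L/u$ times a sum of $O(1)$ operators
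\[
Za(Q)=\frac1\ell\int_{I_Q}a(\gamma_Q(t))\,dt,
\]
where $I_Q$ is one of these intervals or is empty.

On $I_Q$ the velocity varies by at most $\varrho\ell\leq v/8$. Therefore $\frac78v\leq|\gamma_Q'|\leq3v$ and $|\gamma_Q(t)-\gamma_Q(t')|\asymp v|t-t'|$ there. In particular the arc $\Gamma_Q=\gamma_Q(I_Q)$ spends time $O(1/v)$ in each cube, and the entries of $Z$ are $O(1/L)$. With (F2) we get
\begin{equation}\label{Z1}
\|Z\|_\infty\leq1,\qquad\|Z\|_1\lesssim B/L .
\end{equation}

\emph{Claim. Fix $Q_0$ and $D\geq1$. There are $O(BD^{1-d})$ cubes $Q$ for which some two cubes $\Omega,\Omega'$, with $1+\dist(\Omega,\Omega')\geq D$, are met by both $\Gamma_Q$ and $\Gamma_{Q_0}$.}

We may assume $D\lesssim L\leq u$. Let $\gamma=\gamma_Q$ visit $\Omega,\Omega'$ at times $t_1,t_2\in I_Q$, and let $\gamma_0=\gamma_{Q_0}$ visit them at times $s_1,s_2\in I_{Q_0}$. We show that, for a suitable sign,
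\begin{equation}\label{vel}
|\gamma'(t_1)\mp\gamma_0'(s_1)|\lesssim v/D .
\end{equation}
This is trivial if $D<2$. Otherwise $t=|t_2-t_1|$ and $s=|s_2-s_1|$ are $\gtrsim D/v$, and both are at most $\ell\leq1/8$. Put $\zeta=\operatorname{sgn}(t_2-t_1)\gamma'(t_1)$ and $\zeta_0=\operatorname{sgn}(s_2-s_1)\gamma_0'(s_1)$. By \eqref{orbit},
\begin{equation}\label{twopoint}
|\zeta\sin t-\zeta_0\sin s|\leq\varrho|\cos t-\cos s|+O(1)\leq\tfrac v8|t-s|+O(1).
\end{equation}
The two orbits have the same energy, so $||\zeta|-|\zeta_0||\lesssim\varrho/v\leq1/\ell$. The left side of \eqref{twopoint} is therefore at least
\[
|\zeta|\,|\sin t-\sin s|-O(1)\geq\tfrac v4|t-s|-O(1).
\]
It follows that $v|t-s|\lesssim1$. Inserting this in \eqref{twopoint} gives $|\zeta-\zeta_0|\sin s\lesssim1$, which proves \eqref{vel}.

By \eqref{orbit} and \eqref{vel}, the point $\gamma(0)$ lies within $O(u/D)$ of the fixed curve $\gamma_0([-2\tau,2\tau])$. This curve has length $O(u+\varrho\tau^2)$, and the claim follows.

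\medskip
\noindent{\bf Step 3: two incidence bounds.}
Let $d=2$, and let $n(Q,Q_0)\lesssim L$ be the number of cubes met by both $\Gamma_Q$ and $\Gamma_{Q_0}$. If $n(Q,Q_0)\geq D\geq1$, two of these cubes satisfy $1+\dist(\Omega,\Omega')\gtrsim D$. By the claim this happens for $O(B/D)$ cubes $Q$. Hence $\sum_Qn(Q,Q_0)\lesssim B\log(2L)$. The entries of $ZZ^*$ are $O(n(Q,Q_0)/L^2)$, so Schur's test gives
\begin{equation}\label{Z2}
\|Z\|_2\lesssim\big(B\log(2L)\big)^{1/2}/L\qquad(d=2).
\end{equation}

Let $d\geq3$. Suppose first that $E$ is a union of cubes of diameter $O(L)$, and let $n_\lambda$ be the number of $Q$ with $Z1_E(Q)>\lambda$. For each such $Q$, the pairs $(t,t')\in I_Q^2$ with $\gamma_Q(t),\gamma_Q(t')\in E$ and $|t-t'|\geq\lambda\ell/4$ have measure at least $(\lambda\ell)^2/2$. Thus $\Gamma_Q$ meets $\gtrsim(\lambda L)^2$ pairs of cubes of $E$ with $1+\dist(\Omega,\Omega')\gtrsim\lambda L$. By the claim, each such pair is met by $O(B(\lambda L)^{1-d})$ arcs. Therefore
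\[
n_\lambda(\lambda L)^{d+1}\lesssim B|E|^2 .
\]
Also $n_\lambda\lesssim B$ by (F2). Together these give $n_\lambda(\lambda L)^{(d+1)/2}\lesssim B|E|$.

The last bound extends to every finite union of cubes $E$. Indeed, we can cut $E$ along a grid of side $\lceil L\rceil$, and each arc meets $O(1)$ of the pieces. So $Z$ is of restricted weak type $\frac{d+1}2$, and Marcinkiewicz interpolation with \eqref{Z1} yields
\begin{equation}\label{Z3}
\|Z\|_r\lesssim B^{1/r}/L\qquad\big(d\geq3,\ 1\leq r<\tfrac{d+1}2\big).
\end{equation}

\medskip
\noindent{\bf Step 4: summation over $v$.}
Suppose that $u\geq\varrho\tau^2$. Then $L\asymp u$ and $B\asymp u^d$, and \eqref{Z1}, \eqref{Z2}, \eqref{Z3} give $\|\cT_v\|_r\lesssim u^\kappa$. Here the logarithm, which occurs for $d=2$ and $1<r<3$, is absorbed because $\max\{2/r-1,0\}<\kappa$. As $u\leq\varrho\tau$, these terms add up to $O((\varrho\tau)^\kappa)$.

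Suppose that $u<\varrho\tau^2$. Then $Y^2=\varrho\tau^2$, $u\asymp YL^{1/2}$ and $1\leq L\leq Y^2$. Moreover $L$ runs over a geometric progression, and
\[
\frac Lu\asymp Y^{-1}L^{1/2},\qquad\frac{B^{1/s}}u\asymp Y^{\frac{d+1}s-1}L^{\frac12(\frac{d-1}s-1)}\quad(1\leq s<\infty).
\]
If $d\geq3$ we use \eqref{Z3}. The exponent of $L$ at $s=r$ is positive, so the sum is $O(Y^{2d/r-2})=O(Y^{2\kappa})$.

If $d\leq2$ we interpolate between the bounds at $s=1$, $d$ and $\infty$. Up to a logarithm, the exponents of $L$ there are $\frac{d-2}2$, $-\frac1{2d}$ and $\frac12$. For $1<r<d+1$ this gives $\|\cT_v\|_r\lesssim Y^{2\kappa}L^{-\eta}$ with $\eta>0$, which is summable.

For $d\leq2$ and $r=1$ we have $\|\cT_v\|_1\lesssim Y^{2\kappa}$. On the part of a cube inside $\{|\xi|\leq\varrho\}$, the squared speed $\varrho^2-|\xi|^2$ varies by $O(\varrho)$, while $v^2\geq\varrho$. So each column is nonzero for only $O(1)$ values of $v$, and the sum obeys the same bound. Since $Y^2\lesssim1+\varrho\tau$, the proof is complete.
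\end{proof}

\begin{proof}[Proof of Theorem \ref{BR}]
By duality we may assume $q\leq p$.

\medskip
{\it (a)} Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\frac12,\infty)$. Let $\Gamma(\delta+1)b$ be the Weyl fractional derivative of order $\delta$ of $-\chi'$. Then $b$ is supported in $(-\infty,\frac12]$, $|b(\lambda)|\lesssim\la\lambda\ra^{-1-\delta}$, and $\chi(s)=\int b(\lambda)(\lambda-s)_+^\delta\,d\lambda$. For integer $N$ we obtain
\[
S_N=\chi(\Lambda-N)=\int_0^{N+1/2}b(\lambda-N)\,\lambda^\delta S^\delta_\lambda\,d\lambda .
\]
Hence uniform boundedness of the means implies
\begin{equation}\label{leb}
\|S_N\|+\|P_N\|\lesssim N^\delta=R^{2\delta}.
\end{equation}
We test $P_N$ on two families, using \eqref{signs} and Lemma \ref{lower}(i).

First let $\{w_j\}$ be a maximal $1$-separated subset of $\{w\in\rd:|w|=R\}$, and $f_j=\varphi_{w_j}$. Then $\|\sum_j|Uf_j|\|_{L^{p,q}}\lesssim R^{(d-1)/p}$. Every $\xi$ with $|\xi|\leq R$ is within distance $1$ of some point $\Im(e^{it}w_j)=w_j\sin t$. For such $\xi$ we have $\max_j|UP_Nf_j(x+i\xi)|\gtrsim1/R$ for $x$ in a unit ball. Thus
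\[
\|P_N\|\gtrsim R^{-1+\frac dq-\frac{d-1}p}=R^{d\nu-\mu}.
\]

Next let $y_j$ run over the points of $d^{-1}\bZ^{d-1}$ with $|y_j|\leq\sqrt R$; there is a single point if $d=1$. Put
\[
b_j=(R^2-|y_j|^2)^{1/2}\in[R-1,R],\qquad w_j=(y_j,ib_j),\qquad f_j=\psi_{w_j,R^{-1/2}} .
\]
For $0\leq t\leq R^{-1/2}$ we have $e^{it}w_j=(y_j,-Rt+iR)+O(1)$. So $\sum_j|Uf_j|$ is dominated by a Gaussian convolved with the indicator of $\{|x|\leq3\sqrt R,\ |\xi-(0,R)|\leq1\}$. Its norm is $O(R^{d/(2p)})$.

Every $\xi=(\xi',\xi_d)$ with $|\xi'|\leq\sqrt R/2$ and $|\xi_d|\leq R/2$ is within distance $1$ of some $\Im(e^{it}w_j)=(y_j\sin t,b_j\cos t)$. Indeed, choose $t$ with $R\cos t=\xi_d$, and then $y_j$ nearest to $\xi'/\sin t$. As before,
\[
\|P_N\|\gtrsim R^{-\frac12+\frac{d+1}{2q}-\frac d{2p}}=R^{((d+1)\nu-\mu)/2}.
\]
Comparing the two lower bounds with \eqref{leb} gives $\delta\geq\delta_d(p,q)$.

\medskip
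{\it (b)} We first show that, for $\delta>0$ with $\delta\geq\delta_d(p,q)$,
\begin{equation}\label{avg}
\|A_\tau\|_{X^{p,q}_\varrho\to X^{p,q}_\varrho}\lesssim(1+\varrho\tau)^{2\delta}.
\end{equation}
This is trivial if $p=q$. If $q<p$, put $r=\mu/\nu\geq1$, so that
\[
\Big(\frac1p,\frac1q\Big)=(1-\mu)(1,1)+\mu\Big(0,\frac1r\Big).
\]
When $r$ is in the range of Proposition \ref{nik}, interpolation with $X^{1,1}_\varrho$ gives the exponent $\mu\kappa=2\delta_d(p,q)$. This covers the case $d\geq3$, $(d+1)\nu>2\mu$. There remains the case $d\leq2$, $r\geq d+1$. Here we first interpolate between $X_\varrho^{\infty,\infty}$ and $X_\varrho^{\infty,r_0}$, with $r_0$ slightly below $d+1$. The resulting exponent is arbitrarily small, so \eqref{avg} holds again.

Now let $m(k)=\phi((k-k_0)/W)$, where $\phi\in C_c^\infty(\bR)$, $k_0\in\bR$ and $1\leq W\leq R$. For every $M$,
\[
|T_mh(z)|=\Big|\int\hat m(t)h(e^{it}z)\,dt\Big|\lesssim\sum_{j\geq0}2^{-jM}A_{2^j/W}|h|(z).
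\]
By \eqref{avg}, the norm of $T_m$ on $X^{p,q}_\varrho$ is $O((1+\varrho/W)^{2\delta})$. Suppose that $m$ vanishes for $|k-N|>2R$. Proposition \ref{transfer}, with $G=1$ on $[N-2R,N+2R]$, then gives
\[
\|m(\Lambda)\|_{M^{p,q}\to M^{p,q}}\lesssim(R/W)^{2\delta}.
\]
In particular $\|P_k\|\lesssim N^\delta$ for $|k-N|\leq1$, and
\[
\sum_{1\leq W<R}\|m_W(\Lambda)\|\lesssim\sum_{1\leq W<R}\Big(\frac WN\Big)^\delta\Big(\frac RW\Big)^{2\delta}=\sum_{1\leq W<R}W^{-\delta}\lesssim1 .
\]
The sum of the terms with $W<1$ is zero or has the form $cP_k$, with $N-1<k<N$ and $|c|\lesssim N^{-\delta}$. The terms with $W\geq R$ are covered by Lemma \ref{far}. Finally $S_N^\delta=P_0$ for $N\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
The condition is necessary by Theorem \ref{BR}(a). By the preceding proof, sufficiency follows once we show that $\|\cT\|_{d+1}\lesssim(1+\varrho\tau)^\varepsilon$ for every $\varepsilon>0$. This is trivial if $\varrho\tau\leq1$. Orbits can be reversed in time and satisfy $\gamma(t+\pi)=-\gamma(t)$. After replacing $a\geq0$ by $a(\cdot)+a(-\,\cdot)$, it is thus enough to treat averages over $[0,\tau]$ with $\tau\leq\pi/2$ and $\varrho\tau\gtrsim1$.

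We use the lens transform \cite{Nie}. Let $a^*(y)=\sup_{|y'-y|\leq C}a(y')$, with $C$ large, and define on $\bR^{d+1}$
\[
F(y,s)=a^*\big(y/\la s/\varrho\ra\big)\,1_{\{|s|\leq C\varrho\}},\qquad\text{so that}\quad\|F\|_{L^{d+1}}^{d+1}\lesssim\varrho\,\|a\|_{L^{d+1}}^{d+1}.
\]
For $t_0\in[-\pi/3,-\pi/6]$, the curve
\[
t\mapsto\big(\gamma_Q(t-t_0)/\cos t,\ \varrho\tan t\big),\qquad t_0\leq t\leq t_0+\tau,
\]
is a straight segment, traversed with speed comparable to $\varrho$. Within distance $2\sqrt d+1$ of its point with parameter $t$, we have $F\geq a(\gamma_Q(t-t_0))$. Hence, for all $y\in Q$,
\[
\frac1\tau\int_0^\tau a(\gamma_Q(t))\,dt\lesssim\mathcal K_{C\varrho\tau}F\big(y/\cos t_0,\ \varrho\tan t_0\big).
\]
We raise this to the power $d+1$, integrate in $y\in Q$ and $t_0$, and sum over $Q$. The change of variables has Jacobian comparable to $\varrho$, so the assumed bound for $\mathcal K_{C\varrho\tau}$ gives the result.
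\end{proof}

\begin{remark}\label{converse}
An input of Kakeya type is unavoidable near the diagonal. Let $d\geq2$, and suppose that the means of every order $\delta>0$ are uniformly bounded on $M^{1,q}(\rd)$ for one $q>1$. Let $L$ be a large integer. Take distinct $\eta_j\in\bZ^d$ with $|\eta_j|\leq L$, and unit vectors $e_j$ which are $L^{-d-2}$-separated. Any choice of directions can be made so by perturbations of size $O(1/L)$. Let $B_j$ be the $\frac12$-neighbourhood of $\{\eta_j+se_j:C_0\leq s\leq L\}$.

Put $R=L^{d+4}$, and apply \eqref{signs} to $f_j=c_j\varphi_{w_j}$, with $c_j\geq0$ and $w_j$ as in \eqref{straight}. Lemma \ref{lower}(ii) and \eqref{leb} give
\[
\Big\|\sum_jc_j1_{B_j}\Big\|_{L^q}\leq C_\varepsilon L^{1+\varepsilon}\|c\|_{\ell^q}\qquad\text{for all }\varepsilon>0 .
\]
This is the dual form of a Nikodym maximal estimate on $L^{q'}(\rd)$ with loss $L^\varepsilon$.
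\end{remark}

\end{document}
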